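\documentclass[12pt]{article}
\usepackage{amssymb, amsmath, amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\ph}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\ch}{\operatorname{ch}}

\begin{document}

\title{On the number of oriented trees in a tournament}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fox, Himwich, Mani and Zhou conjectured that every tree has an orientation whose number of copies is asymptotically maximized by the random tournament. We prove this for all trees except, possibly, those obtained from a tree of bounded order by attaching pendant paths of length one and two. In particular, the conjecture holds for every $n$-vertex tree of maximum degree at most $cn$, where $c>0$ is an absolute constant, and it reduces to finitely many trees. For our orientations the maximum is attained precisely by the nearly regular tournaments.
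\end{abstract}

\section{Introduction}

Komarov and Mackey~\cite{KM} showed that no large tournament has asymptotically more directed 5-cycles than a random one, and asked which other cycle lengths behave in this way. Grzesik, Kr\'al', Lov\'asz and Volec~\cite{GKLV} proved that these are the lengths not divisible by four, and Fang and Huang~\cite{FH} recently found the maximum for the remaining lengths. Sah, Sawhney and Zhao~\cite{SSZ} proved that the random tournament is also extremal for every directed path.

The general problem is to decide for which oriented graphs this happens. Let $\hom(H,T)$ be the number of homomorphisms from an oriented graph $H$ to a tournament $T$. Following Fox, Himwich, Mani and Zhou~\cite{FHMZ}, we call $H$ {\bf tournament anti-Sidorenko} if
$$\hom(H,T)\le 2^{-e(H)}N^{v(H)}$$
for every $N$ and every $N$-tournament $T$. The right-hand side is asymptotically the expected count in a random tournament. These authors proposed the following.

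\begin{conjecture}[\cite{FHMZ}]\label{conj}
Every tree has a tournament anti-Sidorenko orientation.
\end{conjecture}

Call a vertex of a forest {\bf inner} if it has degree at least three, or has degree two and is not adjacent to a leaf. We prove Conjecture~\ref{conj} for every tree with at least $k_0$ inner vertices, where $k_0$ is an absolute constant (Theorem~\ref{main}). No assumption is made on the degrees or the shape of the tree. It follows that a smallest counterexample would have fewer than $4k_0$ vertices. We do not settle these finitely many remaining cases.

\subsection{Context and motivation}

The first result of this kind is the bound of Kendall and Babington Smith~\cite{KS} on the number of 3-cycles. For 3-cycles and 5-cycles, a tournament is asymptotically extremal exactly when it is nearly regular~\cite{KM,GKLV}. Our trees have the same property, and we bound their number in terms of the variance of the score sequence.

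Anti-Sidorenko graphs must be sparse: one with $k$ vertices has at most $k\log_2k$ edges~\cite{FHMZ}. This makes trees the natural test case. So far, Conjecture~\ref{conj} has been proved for trees of special shapes. Fox, Himwich, Mani and Zhou~\cite{FHMZ} treated trees with at most one vertex of even degree. He, Mani, Nie, Tung and Wei~\cite{HMNTW} treated caterpillars, and showed that two isomorphic branches at a common vertex can be pruned. Chen, Clemen and Noel~\cite{CCN} treated spiders with three legs. In a related direction, Chen and Lin~\cite{CL} proved that long paths with few changes of direction are anti-Sidorenko. To our knowledge, the conjecture was open even for large trees of maximum degree three.

We orient the tree at random, with a few local correlations between the edges. For a fixed tournament, the expected number of copies then falls below the random value by a factor that is exponentially small in the size of the tree times the variance of the scores. The difficulty is to find one orientation that works for all tournaments at once, since the variance can be arbitrarily small. When the variance is bounded below, we cut the tree into bounded pieces and use the law of large numbers. When it is small, we count copies recursively from the leaves and linearize the recursion. The errors are controlled by weights which depend on the oriented tree but not on the tournament.

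Three ingredients come from earlier work. The pruning in Lemma~\ref{reduction} is that of~\cite{HMNTW}. The use of many orientations of one small graph in Proposition~\ref{far} develops the observation in~\cite{FHMZ} that the disjoint union of all orientations of a graph is anti-Sidorenko. Expanding around the random tournament, and using spectral bounds for the skew-symmetric part, is done in~\cite{GKLV,HMNTW}; for undirected graphs see~\cite{Lov}. The proofs below are self-contained.

\section{The number of copies of a tree in a tournament}

\subsection{Scores and the main theorem}

Let $T$ be a tournament on a set $X$ of $N$ vertices. For $f\colon X\to\mathbb R$ we write $\int f$ for the average of $f$. Inner products and the norms $\|f\|_p$ refer to this average. We define the following.
\begin{itemize}
\item $U(x,y)$ is $1$ if $x\to y$, is $-1$ if $y\to x$, and is $0$ if $x=y$. We put $(Uf)(x)=\int U(x,y)f(y)\,dy$.
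\item $s=U1$, so that $s(x)=(od(x)-id(x))/N$.
\item $\displaystyle\ph=\ph(T)=\int s^2=\frac4{N^3}\sum_{x\in X}\Big(od(x)-\frac{N-1}2\Big)^2$. Thus $0\le\ph\le1$.
\item $\displaystyle\tau(H)=\int\prod_{(u,v)\in E(H)}\big(1+U(x_u,x_v)\big)$ for an oriented graph $H$, the average being over all $(x_v)\in X^{V(H)}$.
\end{itemize}
We also fix the constants $\rho=\frac34$, $\theta=\frac78$ and $\omega=\frac{15}{16}$. For all $f$ and $g$, all oriented graphs $H$ and all oriented forests $F$, we have
\begin{gather}
\ip f{Ug}=-\ip{Uf}g,\qquad \int s=0,\qquad \int Uf=-\ip sf,\label{skew}\\
\|Uf\|_\infty\le\|f\|_1,\qquad \|Uf\|_2\le\rho\|f\|_2,\label{norms}\\
0\le\tau(H)-2^{e(H)}N^{-v(H)}\hom(H,T)=O_H(1/N),\label{hom}\\
|\tau(F)-1|\le2^{v(F)}\ph.\label{crude}
\end{gather}
The second part of (\ref{norms}) holds because the nonzero singular values of the skew-symmetric operator $U$ come in equal pairs and their squares have sum at most $1$. In (\ref{hom}), only non-injective maps contribute to the difference. For (\ref{crude}), expand the product defining $\tau(F)$ as a sum over edge sets. An edge set with a one-edge component contributes $0$. Every other nonempty edge set has two nonadjacent leaves, and integrating them out bounds its contribution by $\int|s(x_u)s(x_v)|\le\ph$, where $u$ and $v$ are their (possibly equal) neighbors.

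\begin{theorem}\label{main}
There is an absolute constant $k_0$ such that every forest $F$ with $k\ge k_0$ inner vertices has an orientation satisfying
$$\hom(F,T)\le 2^{-e(F)}N^{v(F)}\exp\Big(-\frac{k\,\ph(T)}{400}\Big)$$
for every $N$ and every $N$-tournament $T$. In particular, this orientation is tournament anti-Sidorenko.
\end{theorem}

The proof is completed in Section~\ref{sec:proof}. Two local estimates used along the way are verified in Section~\ref{appendix}.

\subsection{Reduced forests}

From now on forests are rooted, with the roots at the top. For a vertex $v$, let $F_v$ be the subtree rooted at $v$, let $\ch(v)$ be the set of children of $v$, and let $d_v=|\ch(v)|$. An orientation assigns a sign $\sigma_c$ to the edge above each non-root vertex $c$. The sign is $+1$ if the edge points to $c$, and $-1$ otherwise. For an edge set $A$, let $\sigma_A$ be the product of the signs of its edges.

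For $\sigma=\pm1$ put $L_\sigma f=\int f+\sigma Uf$. This operator has the nonnegative kernel $1+\sigma U$. Then
\begin{equation}\label{recursion}
\tau(F)=\prod_{v\text{ a root}}\int f_v,\qquad\text{where}\quad f_v=\prod_{c\in\ch(v)}L_{\sigma_c}f_c .
\end{equation}

A rooted forest is {\bf reduced} if every component has at least three vertices and no vertex has four children whose subtrees are isomorphic as rooted trees.

\begin{lemma}\label{reduction}
Let $F$ be a forest with $k$ inner vertices. There are reduced subforests $F_0$ and $F_1$, possibly empty, such that $v(F_0)+2v(F_1)\ge k$ and any orientations of $F_0$ and $F_1$ extend to an orientation of $F$ with $\tau(F)\le\tau(F_0)\tau(F_1)^2$ for every $T$.
\end{lemma}

\begin{proof}
Root $F$ arbitrarily and visit each vertex after all of its descendants. At $v$, as long as there are four children with isomorphic current subtrees, choose two of these children and delete the edges joining them to $v$. This splits off two isomorphic components $H_i$ and $H_i'$. The subtree below a vertex does not change after its visit, so in the end no vertex has four children with isomorphic subtrees.

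Among the final components with at least three vertices, let $F_0$ consist of those containing an original root, and let $F_1$ consist of the $H_i$. A vertex with at least two children keeps at least two, and a vertex with one child keeps it. An inner vertex has either two or more children, or a child and a grandchild. It therefore ends in a component with at least three vertices, and $v(F_0)+2v(F_1)\ge k$.

Orient each $H_i'$ as a copy of $H_i$, and give the two edges deleted at each step opposite signs. Just before such a deletion at $v$, the function $f_v$ has a factor
$$(L_+f)(L_-f)=\Big(\int f\Big)^2-(Uf)^2\le\Big(\int f\Big)^2=\tau(H_i)\tau(H_i'),$$
where $f$ is the function attached to both children. By (\ref{recursion}), the deletion does not decrease $\tau$. Components with at most two vertices have $\tau=1$ in any orientation, and the lemma follows.
\end{proof}

Let $a_j(v)$ be the number of descendants of $v$ at distance $j$, with $a_0(v)=1$, and put
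$$D_v=\sum_{j\ge0}\omega^ja_j(v).$$
In an $n$-vertex forest $\sum_va_j(v)\le n$ for every $j$, so $\sum_vD_v\le16n$. In a reduced forest this sum cannot be concentrated on few vertices.

\begin{lemma}\label{spread}
For every $\eps>0$ there is an $\eta>0$ such that, in every reduced forest with $n$ vertices, every set $Z$ of at most $\eta n$ vertices satisfies $\sum_{v\in Z}D_v\le\eps n$.
\end{lemma}

\begin{proof}
Fix $K$, and let $\nu$ be the number of rooted trees with at most $K$ vertices. Call $v$ heavy if $F_v$ has more than $K$ vertices. Every vertex has at most $3\nu$ children that are not heavy. The heavy vertices form a rooted forest with at most $n/K$ childless vertices, since the subtrees of $F$ below those vertices are disjoint. Hence a set $Z$ has at most $|Z|+n/K$ heavy children, and at most $(3\nu+1)|Z|+n/K$ children in all.

Thus for every $\eps'>0$ there is an $\eta'>0$ such that sets of size at most $\eta'n$ have at most $\eps'n$ children. Choose $J$ with $16\omega^J\le\eps/2$. Applying the last statement $J$ times, we find $\eta$ such that $|Z|\le\eta n$ implies $\sum_{v\in Z}\sum_{j\le J}a_j(v)\le\eps n/2$. The terms with $j>J$ contribute at most $16\omega^Jn$ to $\sum_{v\in Z}D_v$.
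\end{proof}

\subsection{A random orientation}

Let $F$ be a reduced forest with $n$ vertices. A vertex is {\bf branching} if it has at least two children. We partition the edges of $F$ into {\bf classes} of three kinds.
\begin{itemize}
\item At each vertex $v$, choose $\lfloor d_v/2\rfloor$ disjoint pairs of edges to children of $v$. Each pair is a {\bf fork} with top $v$.
\item Consider the downward paths $v_1v_2v_3$ on three non-branching vertices in which $v_1$ is a root or an only child. Choose a largest vertex-disjoint family of them. The two edges of each chosen path form a {\bf link} with top $v_1$.
\item Every remaining edge is a {\bf single}.
\end{itemize}
The edge above the top of a link, if there is one, is a single. We orient the classes independently. The edges of a fork get opposite signs, the edges of a link get equal signs, and each class takes its two possible orientations with probability $\frac12$ each.

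\begin{theorem}\label{random}
With probability tending to $1$ as $n\to\infty$, uniformly over reduced forests $F$ with $n$ vertices, the random orientation satisfies $\tau(F)\le e^{-n\ph(T)/200}$ for all tournaments $T$ simultaneously.
\end{theorem}

This theorem follows from Propositions~\ref{far} and~\ref{near} below. We first record three properties of the orientation. A vertex is {\bf marked} if it is the top of a fork or of a link.

\begin{lemma}\label{marked}
At least $n/31$ vertices are marked.
\end{lemma}

\begin{proof}
Let there be $\beta$ branching vertices and $\lambda$ links, so that $\beta+\lambda$ vertices are marked. Removing the branching vertices leaves a union of downward paths, which we call segments. A segment with $m\ge4$ vertices contains at least $\lfloor(m-1)/3\rfloor\ge m/6$ links, and a segment that is a three-vertex component of $F$ contains one. Every other segment has at most three vertices. It either ends just above a branching vertex, or is the whole subtree of a child of a branching vertex. There are at most $\beta$ segments of the first kind and, as $F$ is reduced, at most $9\beta$ of the second. Hence $n\le\beta+30\beta+6\lambda$.
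\end{proof}

\begin{lemma}\label{paths}
If $A$ is the edge set of a path with at least three edges, then $\EE\sigma_A=0$.
\end{lemma}

\begin{proof}
Otherwise $A$ is a union of at least two forks or links. A path contains at most one fork, at its highest vertex, so $A$ contains a link. The top of any link in $A$ has only one child, and the edge above it is a single and so is not in $A$. This vertex is therefore both the highest vertex of the path and one of its ends. Hence $A$ contains no fork and only one link, a contradiction.
\end{proof}

\begin{lemma}\label{mean}
Let $P$ be a component of a forest obtained from $F$ by deleting some classes, and let $\mu(P)$ be the number of vertices that are tops of forks or links contained in $P$. Then $\EE\tau(P)\le\kappa^{\mu(P)}$ for every $T$, where $\kappa=1-\ph/4$.
\end{lemma}

\begin{proof}
In this proof, forks, links, marked vertices and the functions $f_v$ all refer to $P$. Put $q_v=1-s^2$ if $v$ is the top of a fork, $q_v=1+Us$ if $v$ is the top of a link, and $q_v=1$ otherwise. If $v$ is marked, then $\int q_v=1-\ph\le\kappa$. Let $\mu_v$ be the number of marked proper descendants of $v$. We show by induction that, unless $v$ is the middle vertex of a link,
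\begin{equation}\label{pointwise}
\EE f_v\le\kappa^{\mu_v}q_v\quad\text{pointwise}.
\end{equation}
Integrating (\ref{pointwise}) at the root then proves the lemma.

If $v$ is the top of a link with bottom vertex $c$, then $q_c=1$ and $\mu_v=\mu_c$. So
$$\EE f_v\le\kappa^{\mu_c}\cdot\tfrac12(L_+L_+1+L_-L_-1)=\kappa^{\mu_v}(1+Us).$$

Otherwise $f_v$ is a product of independent factors, one for each fork or single directly below $v$. The factor of a single leading to $c$ has mean $\int\EE f_c\le\kappa^{\mu_c}\int q_c$. The factor of a fork leading to $c$ and $c'$ has mean at most $\kappa^{\mu_c+\mu_{c'}}\Phi(q_c,q_{c'})$, where
$$\Phi(q,q')=\tfrac12\big((L_+q)(L_-q')+(L_-q)(L_+q')\big)=\Big(\int q\Big)\Big(\int q'\Big)-(Uq)(Uq').$$
The form $\Phi$ is symmetric, and it is increasing in each argument on nonnegative functions. Neither $c$ nor $c'$ is the top of a link, so $q_c,q_{c'}\in\{1,1-s^2\}$. If neither is marked, we get $\Phi(1,1)=1-s^2$. If one or both are marked, we get at most
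$$\Phi(1-s^2,1)=1-\ph-s^2+s\,U(s^2)\le1-\ph-s^2+|s|\ph\le\Big(1-\frac\ph2\Big)(1-s^2)\le\kappa^2(1-s^2).$$
Here we used $2|s|\le1+s^2$. Multiplying the factors, and discarding all but one of the terms $1-s^2$, gives (\ref{pointwise}).
\end{proof}

\subsection{Tournaments far from regular}

\begin{prop}\label{far}
Fix $\delta>0$. With probability $1-o(1)$, uniformly in $F$, we have $\tau(F)\le e^{-n\ph/200}$ for all $T$ with $\ph\ge\delta$.
\end{prop}

\begin{proof}
Let $\eps=\delta/1000$. At most $n/\Delta$ vertices have more than $\Delta$ children. By Lemma~\ref{spread}, for a suitable $\Delta=\Delta(\eps)$ these vertices have at most $\eps n/4$ children in all. Delete the edges to those children. Next let $M=\lceil4/\eps\rceil$ and, working upwards, delete the edge above a vertex whenever its current subtree has at least $M$ vertices. This removes at most $n/M$ edges and leaves components with at most $K=\Delta M$ vertices. Finally, delete the rest of each class that has lost an edge.

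At most $\eps n$ edges have been deleted, independently of the orientation. The remaining components $P$ therefore satisfy
$$\tau(F)\le2^{\eps n}\prod_P\tau(P),\qquad\sum_P\mu(P)\ge\frac n{31}-\eps n.$$

Let the type of $P$ consist of its isomorphism class as an oriented tree together with the number $\mu(P)$. The number of types is bounded in terms of $K$, and distinct components are oriented independently. By Chebyshev's inequality, with probability $1-o(1)$ the number of components of each type is within $n^{2/3}$ of its mean. This event does not involve $T$. Suppose that it holds.

For any $T$, the quantity $\tau(P)\kappa^{-\mu(P)}$ lies in $[0,3^K]$ and is determined by the type of $P$. Its mean is at most $1$ by Lemma~\ref{mean}. Consequently
$$\sum_P\big(\tau(P)\kappa^{-\mu(P)}-1\big)\le O_K(n^{2/3})$$
for all $T$. The inequality $t\le e^{t-1}$ now gives
$$\tau(F)\le\exp\Big(\eps n-\Big(\frac n{31}-\eps n\Big)\frac\ph4+O_K(n^{2/3})\Big)\le\exp\Big(-\frac{n\ph}{124}+3\eps n\Big)$$
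for large $n$. Since $\eps\le\ph/1000$, this is at most $e^{-n\ph/200}$.
\end{proof}

\subsection{Tournaments close to regular}

For small $\ph$ we cannot afford a factor of $2$ for each deleted edge, so we follow the recursion (\ref{recursion}) through the whole forest. Put
$$Vf=Uf-\int Uf=Uf+\ip sf,$$
so that $\|Vf\|_2\le\|Uf\|_2\le\rho\|f\|_2$. The first-order approximation to $f_v-1$ is the function of mean zero given by
\begin{equation}\label{linear}
\ell_v=\sum_{c\in\ch(v)}\sigma_c(s+V\ell_c)=\sum_{j\ge0}z_{v,j}V^js.
\end{equation}
Here $z_{v,j}$ is the sum of $\sigma_A$ over the downward paths $A$ with $j+1$ edges that start at $v$. The forks ensure that $|z_{v,0}|\le1$. We define the weights
$$t_v=\sum_{j\ge0}\rho^j|z_{v,j}|,\qquad Y_v=d_v+t_v^2+\sum_{c\in\ch(v)}t_c^2,\qquad W_v=Y_v+\theta\sum_{c\in\ch(v)}W_c.$$
They depend on the orientation but not on $T$, and $\|\ell_v\|_2\le t_v\sqrt\ph$.

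\begin{lemma}\label{weights}
We always have $W_v\le110D_v^2$. Moreover, $\EE W_v\le75D_v$.
\end{lemma}

\begin{proof}
Let $u$ and $w$ range over $F_v$, and let $|u|$ be the distance from $v$ to $u$. Then
$$W_v=\sum_u\theta^{|u|}Y_u\le2D_v+3\sum_u\theta^{|u|}t_u^2 .$$
Put $b_u=\sum_j\rho^ja_{j+1}(u)$, so that $t_u\le b_u$. A cross term in $z_{u,j}^2$ equals $\sigma_A$, where $A$ is the path between two distinct vertices of the same depth. If $A$ has two edges, then $\EE\sigma_A\in\{0,-1\}$. Otherwise $\EE\sigma_A=0$ by Lemma~\ref{paths}. Hence $\EE z_{u,j}^2\le a_{j+1}(u)$, and the Cauchy--Schwarz inequality gives $\EE t_u^2\le4b_u$. Since $\rho/\omega=\frac45$,
$$\sum_u\omega^{|u|}b_u=\sum_{w\ne v}\sum_{i=0}^{|w|-1}\omega^i\rho^{|w|-1-i}\le5\sum_{w\ne v}\omega^{|w|-1}\le6D_v.$$
As $\theta\le\omega^2$, the sum $\sum_u\theta^{|u|}t_u^2$ is at most $36D_v^2$ and has mean at most $24D_v$. Both claims follow, because $D_v\ge1$.
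\end{proof}

The next lemma bounds $\tau(F)$ by a product with one factor for each vertex. Every factor has a crude bound of order $\ph$ in the exponent, and the factors with bounded $D_v$ have a precise one. To state the latter, let $\mathcal A_v$ be the family of edge sets of the following subtrees with highest vertex $v$, and attach a number $I_A$ to each.
\begin{enumerate}
\item A star with $j\ge2$ edges centered at $v$ has $I_A=\int s^j$.
\item A star with $j\ge2$ edges centered at a child of $v$ has $I_A=-\int s^j$.
\item A path with $j\ge3$ edges and one end at $v$ has $I_A=-\ip s{V^{j-2}s}$.
\item A path made of two downward arms from $v$, with $i,i'\ge1$ edges and $i+i'\ge3$, has $I_A=\ip{V^{i-1}s}{V^{i'-1}s}$.
\end{enumerate}
The number $I_A$ depends only on $T$ and on the shape of $A$ as an unoriented rooted tree. We have $|I_A|\le\ph$ in all cases, and $|I_A|\le\rho^{|A|-2}\ph$ for paths.

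\begin{lemma}\label{local}
There is an absolute constant $C_0$, and for each $R\ge1$ there are $\delta_R,C_R>0$, with the following property. For every outcome of the random orientation and every $T$, there are numbers $m_v>0$ such that $\tau(F)\le\prod_vm_v$ and
\begin{itemize}
\item[(a)] $\log m_v\le C_0\ph W_v$ for every $v$;
\item[(b)] $\displaystyle\log m_v\le\sum_{A\in\mathcal A_v}\sigma_AI_A+C_R\ph^{3/2}$ whenever $D_v\le R$ and $\ph\le\delta_R$.
\end{itemize}
\end{lemma}

We verify Lemma~\ref{local} in Section~\ref{appendix}.

\begin{prop}\label{near}
For every $\zeta>0$ there is a $\delta>0$ such that, if $n$ is large in terms of $\zeta$, then with probability at least $1-\zeta$ we have $\tau(F)\le e^{-n\ph/200}$ for all $T$ with $\ph\le\delta$.
\end{prop}

\begin{proof}
Choose $\eps>0$ with $(4+150C_0/\zeta)\eps\le\frac1{31}-\frac1{200}$. The set $Z=\{v:D_v>R\}$ has at most $16n/R$ elements. By Lemma~\ref{spread} we may choose $R=R(\eps)\ge1$ so that $|Z|\le\sum_{v\in Z}D_v\le\eps n$. The set $Z$ does not depend on the orientation. By Lemma~\ref{weights} and Markov's inequality, with probability at least $1-\zeta/2$,
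\begin{equation}\label{bad}
\sum_{v\in Z}W_v\le150\eps n/\zeta.
\end{equation}
Choose $\delta\le\delta_R$ with $C_R\sqrt\delta\le\eps$.

Let $v\notin Z$, so that $a_j(v)\le R\omega^{-j}$ for all $j$. The stars in $\mathcal A_v$ have at most $2R+1$ edges. The number of paths in $\mathcal A_v$ with $j$ edges is at most $\sum_ia_i(v)a_{j-i}(v)\le(j+1)R^2\omega^{-j}$. We can therefore choose $J=J(R,\eps)\ge2R+1$ so that
$$\sum_{A\in\mathcal A_v,\ |A|>J}|I_A|\le\sum_{j>J}2(j+1)R^2\Big(\frac45\Big)^j\ph\le\eps\ph .$$
Let $B_v$ be the sum of $\sigma_AI_A$ over the sets $A\in\mathcal A_v$ with $|A|\le J$.

We compute $\EE B_v$ for a fixed $T$. The paths of kinds 3 and 4 contribute nothing, by Lemma~\ref{paths}. The stars of kind 1 contribute
$$\EE\int\Big(\prod_{c\in\ch(v)}(1+\sigma_cs)-1\Big)=\int\big((1-s^2)^{\lfloor d_v/2\rfloor}-1\big),$$
which is at most $-\ph$ if $v$ is branching and is $0$ otherwise. A star of kind 2 contains exactly one edge at $v$, so $\EE\sigma_A=0$ unless $A$ is a link with top $v$. Such a link contributes $-\ph$. Lemma~\ref{marked} now gives
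\begin{equation}\label{drift}
\sum_{v\notin Z}\EE B_v\le-\Big(\frac1{31}-\eps\Big)n\ph .
\end{equation}

To make this estimate uniform in $T$, fix one of the finitely many shapes with at most $J$ edges. For $v\notin Z$, let $\chi_v$ be the sum of $\sigma_A$ over the sets $A\in\mathcal A_v$ of that shape. Then $|\chi_v|$ is bounded in terms of $R$ and $J$. The variables $\chi_v$ and $\chi_{v'}$ involve disjoint sets of classes unless $v$ and $v'$ lie on a downward path with at most $J$ edges. There are at most $(2J+1)n$ such ordered pairs, so $\sum_{v\notin Z}\chi_v$ has variance $O_{R,J}(n)$. With probability $1-o(1)$, this sum is within $n^{2/3}$ of its mean for every shape. This event does not involve $T$. When it holds and $n$ is large, the bound $|I_A|\le\ph$ yields
\begin{equation}\label{conc}
\sum_{v\notin Z}(B_v-\EE B_v)\le\eps n\ph\qquad\text{for all }T.
\end{equation}

For large $n$, both (\ref{bad}) and (\ref{conc}) hold with probability at least $1-\zeta$. Apply Lemma~\ref{local}(a) on $Z$ and Lemma~\ref{local}(b) outside $Z$. By (\ref{drift}), every $T$ with $\ph\le\delta$ satisfies
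$$\sum_v\log m_v\le\frac{150C_0\eps}\zeta n\ph+\sum_{v\notin Z}(B_v+2\eps\ph)\le\Big(\frac{150C_0\eps}\zeta+4\eps-\frac1{31}\Big)n\ph\le-\frac{n\ph}{200}.\qedhere$$
\end{proof}

\subsection{Proof of the main theorem and corollaries}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{random}]
Given $\zeta>0$, take $\delta$ from Proposition~\ref{near} and apply Proposition~\ref{far} with this $\delta$. The two conclusions hold together with probability at least $1-\zeta-o(1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Theorem~\ref{random}, there is an $n_0$ such that every reduced forest with $n\ge n_0$ vertices has an orientation with $\tau\le e^{-n\ph/200}$ for all $T$. For smaller forests we use (\ref{crude}). With $C=2^{n_0}+n_0$, every reduced forest with $n$ vertices thus has an orientation with $\tau\le e^{(C-n/200)\ph}$ for all $T$. Orient the forests $F_0$ and $F_1$ of Lemma~\ref{reduction} in this way. Then
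$$\tau(F)\le\tau(F_0)\tau(F_1)^2\le e^{(3C-k/200)\ph}\le e^{-k\ph/400}$$
as soon as $k\ge k_0=1200C$. The theorem follows from (\ref{hom}).
\end{proof}

In a tree with at least five vertices, every vertex that is not inner lies on a pendant path of length one or two attached to an inner vertex. We use this in the first two corollaries.

\begin{corollary}
There is an absolute constant $c>0$ such that an $n$-vertex tree has a tournament anti-Sidorenko orientation if its maximum degree is at most $cn$, if its diameter is at least $1/c$, or if it has at least $1/c$ vertices of degree at least three. In particular, Conjecture~\ref{conj} holds for almost all labeled trees.
\end{corollary}

\begin{proof}
The one-vertex tree is trivial, and for small $c$ any other tree in the statement has $n\ge5$. Let it have $k$ inner vertices and maximum degree $\Delta$. Then $n\le k(1+2\Delta)$. A path of length $m$ in the tree contains at least $m-3$ inner vertices, and all vertices of degree at least three are inner. So $k\ge k_0$ in each case, provided $c$ is small. In a uniformly random labeled tree each degree is distributed as $1+\operatorname{Bin}(n-2,1/n)$, so $\Delta\le cn$ with probability $1-o(1)$.
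\end{proof}

\begin{corollary}\label{finite}
If Conjecture~\ref{conj} holds for all trees with fewer than $4k_0$ vertices, then it holds for all trees.
\end{corollary}

\begin{proof}
Let $F$ be a smallest counterexample. We may assume that it has at least five vertices, and by Theorem~\ref{main} it has fewer than $k_0$ inner vertices. Suppose that two pendant paths of the same length $j\in\{1,2\}$ are attached to a vertex $v$. Remove them, and give the remaining tree an anti-Sidorenko orientation. Orient the first edges of the two paths oppositely at $v$ and, if $j=2$, orient both second edges toward the leaves.

Put $g=1$ if $j=1$, and $g=od$ if $j=2$. A homomorphism of the smaller tree that sends $v$ to $x$ has
$$\Big(\sum_{y:\,x\to y}g(y)\Big)\Big(\sum_{y:\,y\to x}g(y)\Big)\le\frac14\Big(\sum_yg(y)\Big)^2\le\Big(\frac N2\Big)^{2j}$$
extensions to $F$. So this orientation of $F$ is anti-Sidorenko, a contradiction. Each inner vertex therefore carries at most three vertices that are not inner, and $v(F)<4k_0$.
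\end{proof}

\begin{corollary}
Let $F$ be oriented as in Theorem~\ref{main}. A sequence of $N$-tournaments $T_N$ satisfies $\hom(F,T_N)=(1-o(1))2^{-e(F)}N^{v(F)}$ if and only if
$$\sum_x\Big(od(x)-\frac{N-1}2\Big)^2=o(N^3).$$
\end{corollary}

\begin{proof}
The condition says that $\ph(T_N)\to0$. It is necessary by Theorem~\ref{main}, and sufficient by (\ref{hom}) and (\ref{crude}).
\end{proof}

\section{Generalizations and future directions}

What remains of Conjecture~\ref{conj} is the finite set of trees in Corollary~\ref{finite}. The constant $k_0$ can be computed from the proof, but repeated use of Lemma~\ref{spread} makes it far too large for a case check. Our argument relies on cancellation among many independent signs, so small trees seem to need a different idea. The same holds for a small tree with very many leaves attached at one vertex, since all but a few of these leaves are lost in the pruning.

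It would also be interesting to allow cycles. Every oriented forest has $\tau=1$ in every regular tournament, which is why the single parameter $\ph$ controls all of our error terms. For graphs with cycles this fails, as the directed 4-cycle shows. A first question is whether every large connected graph of bounded degree with exactly one cycle has a tournament anti-Sidorenko orientation.

\section{Appendix: Verification of the local estimates}\label{appendix}

We prove Lemma~\ref{local}. Fix $T$ and an outcome of the random orientation, and put $r=\sqrt\ph$. In the recursion (\ref{recursion}), new errors are small only in $L^1$, while $U$ contracts in $L^2$. We therefore use the norm
$$\|f\|_*=\min\{\|f'\|_2+2\|f''\|_1:\ f=f'+f''\}.$$
By (\ref{norms}),
\begin{equation}\label{star}
\|f\|_1\le\|f\|_*\le\min\{\|f\|_2,\,2\|f\|_1\},\qquad\|Vf\|_*\le\|Uf\|_2\le\rho\|f\|_* .
\end{equation}

We also need an inequality whose constant does not depend on the number of factors. If $g_1,\dots,g_d\in[-1,1]$, $S=\sum g_i\le2$ and $Q=\sum g_i^2$, then
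\begin{equation}\label{product}
\Big|\prod_i(1+g_i)-1-S\Big|\le12(S^2+Q).
\end{equation}
Indeed, the product is at most $e^S\le1+S+2S^2$. If all $g_i\ge-\frac12$, it is at least $e^{S-Q}\ge1+S-Q$. Otherwise $Q\ge\frac14$, and it is at least $0\ge1+S-12Q$.

\subsection{The crude estimate}

Working upwards, we construct numbers $m_v>0$ and functions $p_v\ge0$ with $\int p_v=1$ such that
\begin{equation}\label{major}
G_v:=\prod_{c\in\ch(v)}(1+\sigma_cUp_c)\le m_vp_v .
\end{equation}
Since $L_\pm$ preserve pointwise inequalities, induction in (\ref{recursion}) then gives $f_v\le p_v\prod_{u\in F_v}m_u$. Hence $\tau(F)\le\prod_vm_v$. Usually $p_v$ will be $G_v$ normalized. When the accumulated error is large, we instead restart with $p_v=1$ and pay for this in $m_v$.

Write $h_v=p_v-1$ and $e_v=h_v-\ell_v$. If $v$ has no children, take $m_v=1$ and $p_v=1$, so that $e_v=0$. Now let $d_v\ge1$. All sums over $c$ below are over $\ch(v)$. Put
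$$y=\ph Y_v,\qquad\xi=\sum_c\|e_c\|_* .$$
We will arrange that
\begin{equation}\label{step}
\|e_v\|_*\le\theta\xi+C_1y,\qquad\log m_v\le C_1(y+\xi)
\end{equation}
for an absolute constant $C_1$.

Let $g_c=\sigma_cUp_c=\sigma_c(s+Uh_c)$, so that $|g_c|\le1$. Put $S=\sum_cg_c$ and $Q=\sum_cg_c^2$. Then
$$S=z_{v,0}s+U\bar h,\qquad\text{where}\quad\bar h=\sum_c\sigma_ch_c=\sum_{j\ge1}z_{v,j}V^{j-1}s+\sum_c\sigma_ce_c .$$
The sum over $j$ has $L^2$ norm at most $rt_v/\rho\le2\sqrt y$, and the last sum has $L^1$ norm at most $\xi$. Recall that $|z_{v,0}|\le1$, $|s|\le1$ and $r\le\sqrt y$. Using (\ref{skew}) and (\ref{norms}), we get
\begin{equation}\label{S}
\|S\|_\infty\le1+2\sqrt y+\xi,\qquad\|S\|_2\le3\sqrt y+\xi,\qquad\Big|\int S\Big|=|\ip s{\bar h}|\le2y+\xi .
\end{equation}
Similarly $\|g_c\|_2\le r+rt_c+\|e_c\|_*$, and therefore
\begin{equation}\label{Q}
\int Q\le3(y+\xi^2).
\end{equation}
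We distinguish two cases, using a small absolute constant $\alpha\le\frac13$ that is fixed in the first.

\medskip\noindent{\bf Case 1: $y\le\alpha^2$ and $\xi\le\alpha$.} Take $m_v=\int G_v$ and $p_v=G_v/m_v$. The implicit constants in this case are absolute and do not depend on $\alpha$. Write $G_v=1+S+\Lambda$. Since $S\le2$, the estimates (\ref{product}), (\ref{S}) and (\ref{Q}) give
\begin{equation}\label{mass}
\|\Lambda\|_1=O(y+\xi^2),\qquad|m_v-1|=O(y+\xi).
\end{equation}
In particular $m_v\ge\frac12$ if $\alpha$ is small, so $p_v$ is well defined. The second part of (\ref{step}) also follows.

We have $S-\int S=\sum_c\sigma_c(s+Vh_c)$. By (\ref{linear}),
$$G_v-m_v=\ell_v+\sum_c\sigma_cVe_c+\Big(\Lambda-\int\Lambda\Big).$$
Thus (\ref{star}) gives
$$\|G_v-m_v-\ell_v\|_*\le\rho\xi+O(y+\xi^2),\qquad\|G_v-m_v\|_*=O(\sqrt y+\xi).$$
Since $h_v=(G_v-m_v)/m_v$,
$$\|h_v-(G_v-m_v)\|_*=O\big((y+\xi)(\sqrt y+\xi)\big)=O(y+\xi^2).$$
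Hence $\|e_v\|_*\le\rho\xi+O(y+\xi^2)$. We fix $\alpha$ so small that the term $O(\xi^2)$ is at most $\xi/8$. As $\rho+\frac18=\theta$, this proves the first part of (\ref{step}).

\medskip\noindent{\bf Case 2: $y>\alpha^2$ or $\xi>\alpha$.} Take $p_v=1$ and $m_v=\exp(1+2\sqrt y+\xi)$. Then $G_v\le e^S\le m_v$ by (\ref{S}), so (\ref{major}) holds. Since $y+\xi\ge\alpha^2$,
$$\log m_v\le2+y+\xi\le(1+2\alpha^{-2})(y+\xi).$$
Here $e_v=-\ell_v$, so $\|e_v\|_*\le\sqrt y$. If $y\ge\alpha^2/4$, this is at most $2y/\alpha$. Otherwise $\xi>\alpha$, and $\sqrt y\le\alpha/2\le\theta\xi$. So (\ref{step}) holds in this case too.

\medskip
By induction, (\ref{step}) and the definition of $W_v$ give
\begin{equation}\label{error}
\|e_v\|_*\le C_1\ph W_v
\end{equation}
for all $v$. Hence $y+\xi=O(\ph W_v)$, and the second part of (\ref{step}) proves Lemma~\ref{local}(a). It also follows that Case 1 applies at $v$ whenever $d_v\ge1$ and $\ph W_v$ is below a certain positive absolute constant. For every $v$ with $\ph W_v$ below this constant, we therefore have
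\begin{equation}\label{exact}
G_v=m_vp_v,\qquad m_v=1+O(\ph W_v).
\end{equation}

\subsection{The precise estimate}

Let $D_v\le R$. Implicit constants may now depend on $R$. If $u$ is $v$, a child of $v$ or a grandchild of $v$, then $D_u\le R/\omega^2$. By Lemma~\ref{weights}, the quantities $W_u$, $t_u$ and $d_u$ are all $O(1)$. Choose $\delta_R$ so small that (\ref{exact}) holds at all of these vertices when $\ph\le\delta_R$.

For a child or grandchild $u$ of $v$, put $\psi_u=Uh_u$. Then $\psi_u-V\ell_u=Ue_u-\ip s{\ell_u}$, so (\ref{norms}) and (\ref{error}) give
\begin{equation}\label{psi}
\|\psi_u\|_\infty=O(r),\qquad\|\psi_u-V\ell_u\|_\infty=O(r^2).
\end{equation}
For any vertex $u$, let $\pi_u=\prod_{c\in\ch(u)}(1+\sigma_cs)$.

Expand $G_v=\prod_c(1+\sigma_cs+\sigma_c\psi_c)$ in the functions $\psi_c$. Pointwise,
$$G_v=\pi_v+\sum_c\sigma_c\psi_c+\sum_{c\ne c'}\sigma_c\sigma_{c'}\psi_cs+\sum_{\{c,c'\}}\sigma_c\sigma_{c'}\psi_c\psi_{c'}+O(rs^2+r^2|s|+r^3).$$
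The second sum is over ordered pairs of distinct children, and the third is over unordered pairs. The error term has integral $O(r^3)$. Using (\ref{skew}) and (\ref{psi}), we obtain
\begin{equation}\label{expand}
\begin{split}
m_v-1={}&\int(\pi_v-1)-\sum_c\sigma_c\ip s{h_c}\\
&+\sum_{c\ne c'}\sigma_c\sigma_{c'}\ip{V\ell_c}s+\sum_{\{c,c'\}}\sigma_c\sigma_{c'}\ip{V\ell_c}{V\ell_{c'}}+O(r^3).
\end{split}
\end{equation}

It remains to evaluate $\ip s{h_c}$. We cannot simply replace $h_c$ by $\ell_c$, because $s$ need not be small pointwise. Instead we expand once more:
$$G_c=\pi_c+\sum_{b\in\ch(c)}\sigma_b\psi_b+O(r|s|+r^2).$$
Together with (\ref{psi}), this gives
$$\ip s{G_c}=\ip s{\pi_c}+\sum_{b\in\ch(c)}\sigma_b\ip s{V\ell_b}+O(r^3).$$
This quantity is $O(r^2)$, as $\int s=0$. By (\ref{exact}), we have $\ip s{h_c}=\ip s{G_c}/m_c$ and $m_c=1+O(r^2)$. Hence
\begin{equation}\label{child}
\ip s{h_c}=\ip s{\pi_c}+\sum_{b\in\ch(c)}\sigma_b\ip s{V\ell_b}+O(r^3).
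\end{equation}

Substitute (\ref{child}) into (\ref{expand}), multiply out $\pi_v$ and $\pi_c$, and expand each $\ell_u$ by (\ref{linear}). The resulting terms match the four kinds of sets in $\mathcal A_v$ as follows.
\begin{enumerate}
\item $\int(\pi_v-1)$ is the sum of $\sigma_AI_A$ over the stars centered at $v$.
\item $-\sum_c\sigma_c\ip s{\pi_c}$ is the sum over the stars centered at a child of $v$.
\item $-\sum_c\sum_{b\in\ch(c)}\sigma_c\sigma_b\ip s{V\ell_b}$ is the sum over the paths with at least three edges and one end at $v$.
\item The last two sums in (\ref{expand}) give the paths with two arms. The first gives those in which exactly one arm is a single edge, and the second those in which both arms have at least two edges.
\end{enumerate}
Therefore $m_v-1=\sum_{A\in\mathcal A_v}\sigma_AI_A+O(\ph^{3/2})$. Since $\log m_v\le m_v-1$, this proves Lemma~\ref{local}(b). \qed

\end{document}
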